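\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\numberwithin{equation}{section}

\def \E {\mathbb{E}}
\def \PP {\mathbb{P}}
\def \R {\mathbb{R}}
\def \C {\mathbb{C}}
\def \K {\mathbb{K}}
\def \A {\mathcal{A}}
\def \D {\mathcal{D}}
\def \vol {{\rm vol}}
\def \sign {{\rm sign}}
\def \diag {{\rm diag}}
\def \etc {,\ldots,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Extremal hyperplane sections]{On extremal hyperplane sections of Schatten class balls and of unconditional bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In large dimensions, the maximal hyperplane section of the $l_p^n$-ball changes its position at $p_0 \simeq 26.265$. We solve the corresponding problem for the Schatten classes of real $n \times n$ matrices, for all $1 \le p \le \infty$ and all $n$ beyond an absolute constant, and find no such transition. For $p>2$, the maximal central sections are exactly those perpendicular to an orthogonal matrix, and the minimal ones are exactly those perpendicular to a matrix of rank one. For $p<2$ the roles are reversed. We also show that the polydisc slicing theorem holds, with the same optimal constant $2$, for every complete Reinhardt body, convex or not. For real unconditional bodies we obtain the constant $\sqrt 3$, and the optimal constant $\sqrt{6/\pi}$ in the limit of flat directions.
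\end{abstract}

\maketitle

\section{Introduction and main results}

The hyperplane sections of largest and of smallest volume are known for very few convex bodies. For the $n$-cube, the smallest central sections are the coordinate ones, by Hadwiger \cite{Ha} and Hensley \cite{He1}. The largest one is perpendicular to $\frac 1{\sqrt 2}(1,1,0 \etc 0)$ and exceeds them by the factor $\sqrt 2$, by Ball \cite{B}. Oleszkiewicz and Pe\l czy\'nski \cite{OP} found the corresponding factor $2$ for the polydisc. Recently Tang and Tkocz \cite{TT} gave a proof of Ball's theorem without Fourier analysis and announced one for the polydisc. \\

For the unit ball of $l_p^n$, Meyer and Pajor \cite{MP} and Koldobsky \cite{Kol} identified all extremal hyperplanes except the maximal ones for $p>2$. Oleszkiewicz \cite{O} observed that for $2<p<p_0 \simeq 26.265$ and large $n$ the main diagonal beats Ball's direction. Eskenazis, Nayar and Tkocz \cite{ENT} proved that Ball's direction is maximal for $p \ge 10^{15}$, and K\"onig \cite{K} treated most $p \ge p_0$ for normal vectors with coordinates of modulus $\le \frac 1 {\sqrt 2}$. Brazitikos and Eskenazis \cite{BE} have now shown that Ball's direction is maximal for all $p \ge p_0$, and that the main diagonal is asymptotically maximal for $2<p<p_0$. \\

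All these results express the volume of a section in terms of a sum of {\it independent} random variables. We consider the two classical families which extend the spaces $l_p^n$ and in which independence is lost: the Schatten classes and the spaces with a $1$-unconditional basis. For Schatten classes, K\"onig, Meyer and Pajor \cite{KMP} bounded the isotropy constants, which determines the central hyperplane sections up to absolute factors. As far as we know, the extremal hyperplanes have not been found in large dimensions for any $p \ne 2$. For unconditional convex bodies, Hensley's estimates \cite{He2} bound every central section by $\sqrt 6$ times the largest coordinate section. \\

Let $M_n$ be the space of real $n \times n$ matrices with the scalar product $\langle A,X \rangle = {\rm tr}(A^T X)$ and the norm $|X| = \langle X,X \rangle^{\frac 1 2}$. Let $\|X\|_p$ be the $l_p$-norm of the sequence of singular values of $X$, and let $B(S_p^n)$ be the corresponding unit ball. The volume of $B(S_p^n) \cap A^\perp$ depends only on the singular values of $A$. So we define, for $a \in S^{n-1}$,
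$$\A_{n,p}(a) := \frac{\vol_{n^2-1}(B(S_p^n) \cap \diag(a)^\perp)}{\vol_{n^2}(B(S_p^n))} \ . $$
The vector $a^{(1)} := (1,0 \etc 0)$ represents the matrices of rank one, and $a^{(n)} := \frac 1 {\sqrt n}(1 \etc 1)$ represents the multiples of orthogonal matrices. We write $x \prec y$ if $x$ is majorized by $y$, i.e. if $x$ is a convex combination of permutations of $y$.

\begin{theorem}\label{th1}
There are absolute constants $n_0$ and $c>0$ with the following property. Let $n \ge n_0$, $1 \le p \le \infty$ and $a,b \in S^{n-1}$ with $(a_j^2) \prec (b_j^2)$. Then
$$\sign(p-2) \big( \A_{n,p}(a) - \A_{n,p}(b) \big) \ge c \, n^{-\frac 7 2} \min(1,|p-2|) \sum_{j=1}^n (b_j^4-a_j^4) \ . $$
In particular, for all $a \in S^{n-1}$
\begin{align*}
\A_{n,p}(a^{(1)}) \le \A_{n,p}(a) \le \A_{n,p}(a^{(n)}) \ , & \qquad 2 < p \le \infty \ , \\
\A_{n,p}(a^{(n)}) \le \A_{n,p}(a) \le \A_{n,p}(a^{(1)}) \ , & \qquad 1 \le p < 2 \ .
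\end{align*}
Up to signs and permutations, $a^{(1)}$ and $a^{(n)}$ are the only extremal vectors for $p \ne 2$, and there are no other local extrema.
\end{theorem}

Thus Ball's direction plays no role in the non-commutative problem. The largest central section of the unit ball of the operator norm consists of the contractions of trace zero. Note that $n_0$ does not depend on $p$. We have not computed its value. \\

For the second result, let $\K = \R$ or $\C$ and $d = \dim_\R \K$. We call a compact set $K \subset \K^n$ with non-empty interior a {\it solid body} if $x \in K$ and $|y_j| \le |x_j|$ for all $j$ imply $y \in K$. Every unit ball of a $1$-unconditional norm is a solid body, but convexity is not required. For $\K=\C$ these are the complete Reinhardt bodies. Given a unit vector $a \in \K^n$, put
$$\beta_i := |a_i|^d \ \frac{\vol_{d(n-1)}(K \cap a^\perp)}{\vol_{d(n-1)}(K \cap e_i^\perp)} \ , \quad i = 1 \etc n \ . $$

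\begin{theorem}\label{th2}
Let $K \subset \K^n$, $n \ge 2$, be a solid body and let $a$ be a unit vector. \\
(a) If $\K = \C$, then $\sum_{i=1}^n \beta_i \le 2$. In particular
$$\vol_{2n-2}(K \cap a^\perp) \le 2 \max_i \vol_{2n-2}(K \cap e_i^\perp) \ . $$
Equality holds for the polydisc and $a = \frac 1{\sqrt 2}(1,1,0 \etc 0)$. \\
(b) If $\K = \R$, then $\|\beta\|_2 \le \min \big( \sqrt 3 , \sqrt{6/\pi} + 0.61 \, \|\beta\|_\infty / \|\beta\|_2 \big)$. In particular, if all coordinate sections of $K$ have volume $1$, then
$$\vol_{n-1}(K \cap a^\perp) \le \min \left( \sqrt 3 \ , \ \sqrt{\frac 6 \pi} + 0.61 \, \|a\|_\infty \right) \ . $$
\end{theorem}

The constant $\sqrt{6/\pi}$ is optimal, since it is the limit of the diagonal sections of the unit cube. In the last statement, Ball's bound $\sqrt 2$ follows if $\|a\|_\infty \le \frac 1 {20}$. It also holds if $\|a\|_\infty \ge \frac 1{\sqrt 2}$, because $\beta_i \le 1$. We have not been able to prove it in between. \\

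We describe the proofs and the plan of the paper. For Theorem \ref{th1} we rotate two singular values of the normal matrix and integrate by parts. This writes the derivative of $\A_{n,p}$ as a sum of terms with two factors, see Proposition \ref{prop1}. The first factor contains all the dependence on $p$ and vanishes for $p=2$. The second is an oscillatory integral over $O(n) \times O(n)$ which does not involve $p$. Our main technical result, Theorem \ref{th3}, gives the sign of this integral. The reason for the sign is that the integral becomes a Cauchy determinant when the orthogonal matrices are replaced by Gaussian ones. Since the integral vanishes on eight hyperplanes, we need this approximation in the $C^8$-norm. The required decay is proved in Section 3, and the approximation in Section 4.

For Theorem \ref{th2} we choose a random point in the section and attach to each coordinate a quantile $q_i \in [0,1]$. The symmetry of $K$ forces $\PP(q_i \le t) \le t/\beta_i$. In the complex case the $q_i$ form the gradient of the Ronkin function of a hyperplane, cf. Passare, Rullg\aa rd \cite{PR}, and hence they sum to $1$. In the real case they are first order Walsh coefficients of a threshold function. Both theorems are proved in Section 2. Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line.

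\section{Formulas and proofs}

Let $n \ge 100$ and $1 \le p < \infty$, and let $X \in M_n$ be a random matrix with density proportional to $\exp(-n\|X\|_p^p)$. By the integration formula for singular values, see Saint Raymond \cite{SR}, we may write $X = U \diag(s) V^T$. Here $U$, $V$, $s$ are independent, $U$ and $V$ are Haar distributed on $O(n)$, and $s \in (0,\infty)^n$ has density proportional to
\begin{equation}\label{eq2.1}
\prod_{i<j} |s_i^2-s_j^2| \ \exp \Big( -n \sum_{j=1}^n s_j^p \Big) \ .
\end{equation}
Put $b_{ij} := n U_{ij} V_{ij}$. For $a, \sigma \in \R^n$, $t \in \R$ and $k \ne l$ define
$$S := \sum_{i,j} a_i \sigma_j b_{ij} \ , \qquad \tau_{kl}(a,\sigma,t) := \E_{U,V} \big[ (b_{1k} b_{2l} - b_{1l} b_{2k}) \, e^{itS} \big] \ . $$
The substitution $V \to -V$ shows that $\tau_{kl}$ is real.

\begin{proposition}\label{prop1}
Let $a(\theta) = (r \cos \theta, r \sin \theta, a_3 \etc a_n) \in S^{n-1}$ and $\sigma := s/\|s\|_2$. Then $\A_{n,p}(a(\theta))$ is absolutely continuous in $\theta$, and
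\begin{equation}\label{eq2.2}
\frac d {d \theta} \A_{n,p}(a(\theta)) = \frac n {2 \pi} \ \E \Big[ \|\sigma\|_p^{1-p} \sum_{k<l} (\sigma_k^{p-1} \sigma_l - \sigma_k \sigma_l^{p-1}) \int_\R \tau_{kl}(a(\theta),\sigma,t) \ dt \Big] \ .
\end{equation}
\end{proposition}

\begin{proof}
Let $A = \diag(a)$. The density of $\langle A,X \rangle$ is bounded and continuous, and its value at zero is $\alpha \A_{n,p}(a)$, where
$$\alpha := n^{\frac 1 p} \ \Gamma \Big(1+\frac{n^2-1} p \Big) \Big/ \Gamma \Big(1+\frac{n^2} p \Big) \ . $$
With $\varphi(a,t) := \E e^{it \langle A,X \rangle}$ we therefore have
\begin{equation}\label{eq2.3}
\alpha \A_{n,p}(a) = \lim_{\varepsilon \downarrow 0} \frac 1 {2\pi} \int_\R \varphi(a,t) \, e^{-\varepsilon t^2} \, dt \ .
\end{equation}
The function $n\|X\|_p^p$ is locally Lipschitz. Its gradient is $W = U \diag(w) V^T$ almost everywhere, with $w_k = n p s_k^{p-1}$. Integration by parts gives
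\begin{align*}
\frac \partial {\partial \theta} \varphi & = \E \big[ it (a_1 X_{22} - a_2 X_{11}) e^{it \langle A,X \rangle} \big] = \E \Big[ \Big( X_{22} \frac \partial {\partial X_{11}} - X_{11} \frac \partial {\partial X_{22}} \Big) e^{it \langle A,X \rangle} \Big] \\
& = \E \big[ (W_{11} X_{22} - X_{11} W_{22}) e^{it \langle A,X \rangle} \big] \ .
\end{align*}
Since $X_{ii} = \frac 1 n \sum_k s_k b_{ik}$ and $W_{ii} = \frac 1 n \sum_k w_k b_{ik}$, this equals
$$\frac 1 {n^2} \ \E \sum_{k<l} (w_k s_l - s_k w_l) \ \tau_{kl} \Big( a,\sigma,\frac{\|s\|_2} n \, t \Big) \ . $$
Hence
$$\int_\R \frac \partial {\partial \theta} \varphi \ dt = p \ \E \Big[ \|s\|_2^{p-1} \sum_{k<l} (\sigma_k^{p-1} \sigma_l - \sigma_k \sigma_l^{p-1}) \int_\R \tau_{kl}(a,\sigma,t) \ dt \Big] \ . $$
Now $\|s\|_2 = R/\|\sigma\|_p$, where $R := \|s\|_p$ is independent of $\sigma$ and $nR^p$ has the Gamma distribution with parameter $n^2/p$. This yields $p \, \E R^{p-1} = n \alpha$. By Theorem \ref{th3} (a) and \eqref{eq2.4} below, all integrals converge absolutely, with bounds uniform in $\theta$. So we may integrate over $\theta$ and let $\varepsilon \to 0$ in \eqref{eq2.3}.
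\end{proof}

Let $P(u,v) := uv(u^2-v^2)$. For $x \in (0,\infty)^n$, let $x_*$ denote the $\lceil \frac n 2 \rceil$-th largest coordinate of $x$. The following estimate will be proved in Section 4.

\begin{theorem}\label{th3}
Let $n \ge 100$, $a, \sigma \in S^{n-1}$ with all $\sigma_j>0$, and $k \ne l$. Put $\Pi := P(a_1,a_2) P(\sigma_k,\sigma_l)$. \\
(a) We have $\int_\R |\tau_{kl}(a,\sigma,t)| \ dt \le C \sigma_*^{-10} |\Pi|$. \\
(b) There is an absolute constant $\delta>0$ such that, if $\|\sigma\|_\infty \le \delta$,
$$\int_\R \tau_{kl}(a,\sigma,t) \ dt = \lambda \Pi \quad \text{for some } \lambda \in [7,8] \ . $$
\end{theorem}

To apply this, we need two facts about the distribution \eqref{eq2.1}, uniformly in $p$. The integration by parts in the first one goes back to \cite{KMP}.

\begin{lemma}\label{lem1}
(a) For all integers $k \ge 0$ we have $\E \sum_j s_j^{kp} \le (k+1)! \, n$. \\
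(b) For $0<\eta<1$, the probability that some closed interval of length $\eta$ contains at least $\frac n 4$ of the $s_j$ is at most $(C \eta)^{n^2/40}$.
\end{lemma}

\begin{proof}
(a) Let $m \ge 0$. Multiply \eqref{eq2.1} by $s_j^{m+1}$, differentiate with respect to $s_j$, integrate, and sum over $j$. This gives
$$np \ \E \sum_j s_j^{m+p} = (m+1) \E \sum_j s_j^m + 2 \, \E \sum_{i<j} \frac{s_i^{m+2}-s_j^{m+2}}{s_i^2-s_j^2} \le (m+2) \, n \ \E \sum_j s_j^m \ , $$
since each quotient is at most $\frac{m+2} 2 (s_i^m+s_j^m)$. For $m=kp$ we have $\frac{m+2} p \le k+2$, and (a) follows by induction.

(b) Both $s_i+s_j$ and $|s_i-s_j|$ are at most $(1+s_i)(1+s_j)$. On the event in question, at least $n^2/40$ pairs satisfy $|s_i-s_j| \le \eta$. Since $s_j^p \ge s_j-1$, the function \eqref{eq2.1} is bounded on this event by
$$\eta^{n^2/40} \prod_{j=1}^n \big( (1+s_j)^2 e^{1-s_j} \big)^n \ , $$
whose integral is at most $\eta^{n^2/40} e^{Cn^2}$. By Jensen's inequality, the integral of \eqref{eq2.1} over $[0,1]^n$ is at least
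$$\exp \Big( -n^2 + \binom n 2 \int_0^1 \int_0^1 \ln |u^2-v^2| \ du \, dv \Big) \ge e^{-Cn^2} \ . $$
The quotient of the two bounds gives (b).
\end{proof}

By (b), $\PP(s_* \le \eta) \le (C\eta)^{n^2/40}$, so that $\E s_*^{-40} \le C$. By (a) and $s_j^{40} \le 1+s_j^{40p}$, we have $\E \|s\|_2^{40} \le C n^{20}$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq2.4}
\E \sigma_*^{-20} \le C n^{10} \ .
\end{equation}

{\bf Proof of Theorem \ref{th1}} \\

i) Let $1 \le p < \infty$, $p \ne 2$ and $\kappa := \min(1,|p-2|)$. For $u \ge v>0$ and $\rho := v/u$ we have
$$(u^{p-1}v - uv^{p-1}) P(u,v) = u^{p+4} \rho^2 (1-\rho^{p-2})(1-\rho^2) \ . $$
The left side is symmetric in $u$ and $v$, and for $u \ne v$ it has the sign of $p-2$. Moreover
\begin{equation}\label{eq2.5}
\kappa \, \rho^2 (1-\rho) \le \rho^2 \, |1-\rho^{p-2}| \le \kappa \ .
\end{equation}
The lower bound follows from $|1-\rho^{p-2}| \ge 1-\rho^\kappa \ge \kappa(1-\rho)$. For the upper bound, note that $\rho^2|1-\rho^{p-2}| = \rho^{\min(p,2)}(1-\rho^{|p-2|})$ is at most $1$ and at most $|p-2| \, \rho \ln \frac 1 \rho$. Define
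$$\omega := \|\sigma\|_p^{1-p} \sum_{k<l} \big| (\sigma_k^{p-1} \sigma_l - \sigma_k \sigma_l^{p-1}) P(\sigma_k,\sigma_l) \big| \ . $$
Since $\|\sigma\|_\infty \le \min(1,\|\sigma\|_p)$, \eqref{eq2.5} gives $\omega \le \kappa n^2$. \\

ii) Fix $\eta \in (0,1)$ with $C \eta \le \frac 1 2$, where $C$ is the constant of Lemma \ref{lem1} (b). Let $E$ be the event that $\|s\|_\infty \le n^{\frac 1 4}$ and that no closed interval of length $\eta$ contains $\frac n 4$ or more of the $s_j$. Lemma \ref{lem1}, with $k=100$ in part (a), shows that
$$\PP(E^c) \le C n^{-24} \ . $$
On $E$ we have $s_* > \eta$ and $\|s\|_\infty - s_* > \eta$. Hence $\|s\|_2 \ge \eta \sqrt{n/2}$, and $\|\sigma\|_\infty \le \delta$ if $n$ is large.

Consider the summand of $\omega$ with $u = \|\sigma\|_\infty \ge n^{-\frac 1 2}$ and $v = \sigma_*$. On $E$, both $\rho$ and $1-\rho$ are at least $\eta n^{-\frac 1 4}$. Using $\|\sigma\|_p^{p-1} \le n u^{p-1}$ and \eqref{eq2.5}, we find
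$$\omega \ge \frac \kappa n \, u^5 \rho^2 (1-\rho)^2 \ge \kappa \, \eta^4 n^{-\frac 9 2} \quad \text{on } E \ . $$

iii) Let $0 \le \theta \le \frac \pi 4$, so that $P(a_1,a_2) \ge 0$. In \eqref{eq2.2} we apply Theorem \ref{th3} (b) on $E$ and Theorem \ref{th3} (a) on $E^c$. By \eqref{eq2.4},
$$\E [\omega \sigma_*^{-10} 1_{E^c}] \le \kappa n^2 \, (C n^{10})^{\frac 1 2} \, \PP(E^c)^{\frac 1 2} \le C \kappa n^{-5} \ . $$
Consequently
\begin{align*}
\sign(p-2) \frac d {d\theta} \A_{n,p}(a(\theta)) & \ge \frac n {2\pi} \, P(a_1,a_2) \, \kappa \, \big( 7 \eta^4 n^{-\frac 9 2} \PP(E) - C n^{-5} \big) \\
& \ge c \, \kappa \, n^{-\frac 7 2} P(a_1,a_2)
\end{align*}
for all $n \ge n_0$, where $n_0$ is independent of $p$.

We have $\frac d {d\theta} (a_1^4+a_2^4) = -4 P(a_1,a_2)$, and $\A_{n,p}$ is invariant under sign changes and permutations. If $(a_j^2) \prec (b_j^2)$, then $(a_j^2)$ is obtained from $(b_j^2)$ by permutations and finitely many steps which move two coordinates towards each other and preserve their sum, see \cite{MOA}, Chapter 2. Each step is a rotation with increasing $\theta \in [0,\frac \pi 4]$. Integration proves the first inequality of the theorem for $p<\infty$. It extends to $p=\infty$, since
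$$n^{-\frac 1 p} B(S_\infty^n) \subset B(S_p^n) \subset B(S_\infty^n) \ . $$

Finally, $(\frac 1 n \etc \frac 1 n) \prec (a_j^2) \prec (1,0 \etc 0)$. Two different squares $a_i^2, a_j^2$ can be moved slightly towards each other, and two non-zero squares can be moved slightly apart. Either move changes $\sum_j a_j^4$ strictly. This gives the remaining statements. \hfill $\Box$ \\

{\bf Proof of Theorem \ref{th2}} \\

i) We may assume that all $a_j \ge 0$. Let $I := \{ j \ | \ a_j>0 \}$, so that $\beta_j=0$ for $j \notin I$. For $i \in I$, the orthogonal projection onto $e_i^\perp$ maps $K \cap a^\perp$ injectively into $K \cap e_i^\perp$ and multiplies volumes by $a_i^d$. Hence $\beta_i \le 1$. This proves the theorem if $|I| \le 2$. Assume from now on that $|I| \ge 3$.

Let $\xi_j$, $j \in I$, be independent and uniformly distributed on $\{ \xi \in \K \ | \ |\xi|=1 \}$. For $x \in a^\perp$, $\vartheta \in [0,1]$ and $i \in I$ put $y_j := a_j|x_j|$ and
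$$T_i := \Big| \sum_{j \in I \setminus \{i\}} y_j \xi_j \Big| \ , \qquad q_i(x,\vartheta) := \PP_\xi(T_i<y_i) + \vartheta_i \, \PP_\xi(T_i=y_i) \ . $$
Here $\vartheta_i := 1-\vartheta$ if $\K=\R$ and $x_i<0$, and $\vartheta_i := \vartheta$ otherwise. Now choose $x$ and $\vartheta$ independently and uniformly in $K \cap a^\perp$ and $[0,1]$. We claim that
\begin{equation}\label{eq2.6}
\PP(q_i \le t) \le \frac t {\beta_i} \ , \quad 0 \le t \le 1 \ .
\end{equation}
Parametrize $a^\perp$ by $x' = (x_j)_{j \ne i}$. Then $y_i = |\sum_{j \ne i} a_j x_j|$, and the projection argument gives
$$a_i^d \ \vol(K \cap a^\perp) \ \PP(q_i \le t) \le \int_{K \cap e_i^\perp} \PP_\vartheta(q_i \le t) \ dx' \ . $$
The domain of integration is invariant under multiplication of the coordinates by scalars of modulus one. So we may fix the moduli $|x_j|$, $j \ne i$, and first average over the arguments of these coordinates. Under this average, $y_i$ has the same distribution as $T_i$. Thus $q_i$ is the randomized distribution function of a random variable, evaluated at that variable, and is uniformly distributed on $[0,1]$. Therefore the integral equals $t \, \vol(K \cap e_i^\perp)$, which proves \eqref{eq2.6}.

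By \eqref{eq2.6}, $\min(q_i,\beta_i)$ stochastically dominates the uniform distribution on $[0,\beta_i]$. Hence
\begin{equation}\label{eq2.7}
\E q_i \ge \frac{\beta_i} 2 \ , \qquad \E \min(q_i,\beta_i)^2 \ge \frac{\beta_i^2} 3 \ .
\end{equation}

ii) Let $\K=\C$. Almost surely $y_j>0$ for all $j \in I$. Then $T_i$ has no atoms, because it involves at least two summands. For $y \in (0,\infty)^I$ let $N(y) := \E \ln |\sum_{j \in I} y_j \xi_j|$. Jensen's formula, applied to $\xi_i$, gives $N(y) = \E \ln \max(y_i,T_i)$. Hence
$$y_i \frac{\partial N}{\partial y_i} = \PP_\xi(T_i<y_i) = q_i \ . $$
These derivatives are continuous, and $N(ty) = N(y) + \ln t$. Differentiation at $t=1$ yields $\sum_{i \in I} q_i = 1$. With \eqref{eq2.7} we get $\sum_i \beta_i \le 2$. The second inequality of (a) follows from $\sum_i |a_i|^2=1$. In the stated example $\beta_1=\beta_2=1$. \\

iii) Let $\K=\R$ and $\varepsilon^0 := (\sign \, x_j)_{j \in I}$. Almost surely, $\pm \varepsilon^0$ are the only sign vectors $\varepsilon$ with $\sum_{j \in I} y_j \varepsilon_j=0$, since every other one restricts $x$ to a proper subspace of $a^\perp$. Define $f : \{-1,1\}^I \to [-1,1]$ by $f(\pm \varepsilon^0) := \pm(2\vartheta-1)$, and $f(\varepsilon) := \sign (\sum_j y_j \varepsilon_j)$ otherwise. The average of $f(\xi) \xi_i$ over $\xi_i$ equals $1$, $\vartheta_i$ or $0$ according as $T_i<y_i$, $T_i=y_i$ or $T_i>y_i$. Thus
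$$q_i = \E_\xi [f(\xi) \xi_i] \ . $$
Bessel's inequality gives $\sum_i q_i^2 \le 1$, and \eqref{eq2.7} implies $\|\beta\|_2^2 \le 3$.

For the second bound we use the inequality of K\"onig, Sch\"utt and Tomczak-Jaegermann \cite{KST},
$$\E \Big| \sum_j v_j \xi_j \Big| \le \gamma \|v\|_2 + (1-\gamma) \|v\|_\infty \ , \quad \gamma := \sqrt{2/\pi} \ , $$
valid for all real vectors $v$. By \eqref{eq2.7} we can fix $(x,\vartheta)$ as above such that $v_i := \min(q_i,\beta_i)$ satisfies $\|v\|_2 \ge \|\beta\|_2/\sqrt 3$. Then
$$\|v\|_2^2 \le \sum_i v_i q_i = \E_\xi \Big[ f(\xi) \sum_i v_i \xi_i \Big] \le \gamma \|v\|_2 + (1-\gamma) \|\beta\|_\infty \ . $$
Dividing by $\|v\|_2$, we obtain $\|\beta\|_2 \le \sqrt 3 \, \gamma + 3(1-\gamma) \|\beta\|_\infty/\|\beta\|_2$. Since $3(1-\gamma)<0.61$, this proves (b). \hfill $\Box$ \\

{\bf Remarks.} (1) Part (a) implies the linear inequality
$$\vol(K \cap a^\perp) \le 2 \sum_i |a_i|^2 \, \vol(K \cap e_i^\perp) \ . $$
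By integration over level sets, $\int_{a^\perp} g \le 2 \sum_i |a_i|^2 \int_{e_i^\perp} g$ holds for every continuous $g \ge 0$ on $\C^n$ which vanishes at infinity and is a non-increasing function of each $|z_j|$.

(2) Steps i) and ii) also give a short proof of Ball's theorem. For real $a$, the square of $\vol_{n-1}([-\frac 1 2,\frac 1 2]^n \cap a^\perp)$ is the volume of a complex hyperplane section of a product of $n$ unit squares. By the rearrangement inequality of Brascamp, Lieb and Luttinger \cite{BLL}, this volume does not decrease when the squares are replaced by discs of area $1$. So it is at most $2$. \\

{\bf Conjecture.} We expect that the extremal hyperplanes of Theorem \ref{th1} are the same for all $n \ge 2$, and that $\sqrt 3$ can be replaced by $\sqrt 2$ in Theorem \ref{th2} (b). The cube would then be extremal among all real solid bodies, as the polydisc is among the complex ones.

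\section{Decay of $\tau_{kl}$}

We first estimate oscillatory integrals over one copy of $O(n)$. For $A \in M_n$ let $L_A := \sqrt n \, \langle A,V \rangle$. The identity \eqref{eq3.1} below is the usual starting point of Stein's method for such linear functions, cf. Meckes \cite{M}. We iterate it.

\begin{lemma}\label{lem2}
Let $n \ge 100$. For each $r \ge 1$ we have $(\E |L_A|^r)^{\frac 1 r} \le C_r |A|$, where $C_r$ depends only on $r$. For $m \le 10$ and $A_0 \etc A_m \in M_n$,
$$\big| \E \big[ L_{A_1} \cdots L_{A_m} \, e^{i L_{A_0}} \big] \big| \le C \ \frac{|A_1| \cdots |A_m|}{(1+|A_0|)^{10}} \ . $$
\end{lemma}

\begin{proof}
i) Let $|A|=1$ and $L := L_A$. By the invariance of the Haar measure, we may assume that $A = \diag(\alpha_1 \etc \alpha_n)$. Put
$$\Omega := \frac 1 2 (V^T A - A V) \ , \qquad h := |\Omega|^2 \le 1 \ . $$
In the metric induced by $M_n$, the gradient of $L$ on $O(n)$ is $\sqrt n \, V \Omega$ and its Laplacian is $-\frac{n-1} 2 L$. Let $\D$ denote differentiation along the vector field $\frac 1 n \nabla L = n^{-\frac 1 2} V \Omega$. Then for smooth $f$
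\begin{equation}\label{eq3.1}
\D L = h \ , \qquad \E \, \D f = \frac{n-1}{2n} \, \E [L f] \ .
\end{equation}
The choice $f = L^{2k-1}$ gives $\E L^{2k} \le 4(2k-1) \E L^{2k-2}$, which proves the moment bounds.

Since $\D V = n^{-\frac 1 2} V \Omega$, $V$ is orthogonal and $|\cdot|$ is submultiplicative, induction shows that $|\D^j V| \le C n^{-\frac 1 2}$ and $|\D^j \Omega| \le C$ for $1 \le j \le 10$. Therefore
\begin{equation}\label{eq3.2}
|\D^j L_B| \le C |B| \ , \quad |\D^j h| \le C \ , \qquad 1 \le j \le 10 \ , \ B \in M_n \ .
\end{equation}

ii) We claim that $\E h^{-40} \le C$. We have
$$4h \ge \sum_{i : \, \alpha_i \ne 0} \alpha_i^2 H_i \ , \qquad H_i := \sum_{j \ne i} \Big( V_{ij} - \frac{\alpha_j}{\alpha_i} V_{ji} \Big)^2 \ . $$
By Jensen's inequality with the weights $\alpha_i^2$, it suffices to bound $\E H_i^{-40}$. Given the $i$-th column of $V$, the vector $\zeta := (V_{ij})_{j \ne i}$ is uniformly distributed on the sphere of radius $(1-V_{ii}^2)^{\frac 1 2}$ in $\R^{n-1}$, and $H_i = \|\zeta-z\|_2^2$ with a fixed $z$. The function $\|\cdot\|_2^{-80}$ is superharmonic in $\R^{n-1}$. So $z \mapsto \E \|\zeta-z\|_2^{-80}$ is radial and superharmonic, and is maximal at $z=0$. Hence $\E H_i^{-40} \le \E (1-V_{ii}^2)^{-40}$. This is bounded for $n \ge 100$, since $1-V_{ii}^2$ has the Beta distribution with parameters $\frac{n-1} 2$ and $\frac 1 2$. \\

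iii) If $\lambda := |A_0| \le 1$, the second assertion follows from the moment bounds. Otherwise let $A := A_0/\lambda$. We have $(\D+i) e^{i\lambda L} = i \lambda (h+\frac 1 \lambda) e^{i\lambda L}$. By \eqref{eq3.1},
$$\E [f e^{i\lambda L}] = \frac 1 {i\lambda} \, \E [(\mathcal T f) e^{i\lambda L}] \ , \qquad \mathcal T f := \Big( \frac{n-1}{2n} L + i - \D \Big) \frac f {h+\frac 1 \lambda} \ . $$
Apply this ten times, starting with $f = L_{A_1} \cdots L_{A_m}$. By \eqref{eq3.2},
$$|\mathcal T^{10} f| \le C \, h^{-20} (1+|L|)^{10} \prod_{j=1}^m (|L_{A_j}|+|A_j|) \ . $$
Step ii), the moment bounds and H\"older's inequality give $\E |\mathcal T^{10} f| \le C |A_1| \cdots |A_m|$.
\end{proof}

Let $a$ and $\sigma$ be as in Theorem \ref{th3}. After permuting the columns of $U$ and $V$, we may assume that $(k,l)=(1,2)$. From now on we regard $\tau := \tau_{12}$ as a function of $z = (a_1,a_2,\sigma_1,\sigma_2) \in \R^4$, with $t$ and all other coordinates fixed. Let $z^0$ be the given value of $z$, and let $Z$ be the closed ball of radius $\frac 1 4$ around $z^0$. On $Z$ we have $\frac 3 4 \le \|a\|_2, \|\sigma\|_2 \le \frac 5 4$. We also put
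$$u_{ij} := \sqrt n \, U_{ij} \ , \qquad Q := \sum_{i,j} a_i^2 \sigma_j^2 u_{ij}^2 \ . $$

\begin{proposition}\label{prop2}
Let $M := 1$ if the given vector $\sigma$ satisfies $\|\sigma\|_\infty \le \frac 1 {10}$, and $M := \sigma_*^{-10}$ otherwise. Then for all $t \in \R$
$$\|\tau\|_{C^8(Z)} \le \frac{C M}{1+t^2} \ , \qquad \|\tau\|_{C^9(Z)} \le C (1+|t|)^9 \ . $$
\end{proposition}

\begin{proof}
Given $U$, we have $S = L_A$ with $A = (a_i \sigma_j u_{ij})$ and $|A|^2=Q$. Each $b_{ij}$ and each partial derivative of $S$ with respect to $z$ is of the form $L_B$, where $|B|^2 = \sum \mu_{ij} u_{ij}^2$ with deterministic $\mu_{ij} \ge 0$ and $\sum \mu_{ij} \le 3$. So every moment of $|B|$ is bounded independently of $n$.

A derivative of order $\le 9$ of $(b_{11}b_{22}-b_{12}b_{21}) e^{itS}$ is a sum of boundedly many terms $\pm (it)^m L_{B_1} \cdots L_{B_{m+2}} e^{itS}$, with $m$ at most the order of the derivative. This gives the second estimate. For derivatives of order $\le 8$, Lemma \ref{lem2} and the Cauchy--Schwarz inequality in $U$ give the bound
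$$C (1+|t|)^8 \big( \E (1+|t| \sqrt Q)^{-20} \big)^{\frac 1 2} \le C (1+|t|)^{-2} (1+\E Q^{-10})^{\frac 1 2} \ . $$
It remains to show that $\E Q^{-10} \le C M^2$. Jensen's inequality with weights proportional to $a_i^2$ yields
$$\E Q^{-10} \le C \ \E \Big( \sum_{j \ge 3} \sigma_j^2 u_{1j}^2 \Big)^{-10} \ . $$
For any set $J$ of $30$ indices, the formula for Beta integrals gives
$$\E \Big( \sum_{j \in J} u_{1j}^2 \Big)^{-10} = n^{-10} \prod_{r=1}^{10} \frac{n-2r}{30-2r} \le 1 \ . $$
There are at least $30$ indices $j \ge 3$ with $\sigma_j \ge \sigma_*$, and hence $\E Q^{-10} \le C \sigma_*^{-20}$.

If $\|\sigma\|_\infty \le \frac 1 {10}$, then $y := \sum_{j \ge 3} \sigma_j^2 \ge 0.98$. So $(\sigma_j^2)_{j \ge 3}$ is majorized by a vector with $30$ coordinates equal to $\frac y {30}$ and all others zero. Since $\E (\sum_{j \ge 3} \sigma_j^2 u_{1j}^2)^{-10}$ is a symmetric convex function of $(\sigma_j^2)_{j \ge 3}$, we get $\E Q^{-10} \le C$.
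\end{proof}

\section{Proof of Theorem \ref{th3}}

We keep the notation of Section 3 and write $\Pi(z) = P(a_1,a_2) P(\sigma_1,\sigma_2)$. This is a product of eight pairwise non-proportional linear forms.

Changing the sign of the first or second row of $U$ shows that $\tau$ is odd in $a_1$ and in $a_2$. Interchanging the first two rows of both $U$ and $V$ shows that $\tau$ changes sign when $a_1$ and $a_2$ are interchanged. The same arguments apply to the columns and to $\sigma_1,\sigma_2$. Therefore $\tau$ vanishes on the zero set of $\Pi$.

\begin{lemma}\label{lem3}
If $g \in C^\infty(\R^4)$ vanishes on the zero set of $\Pi$, then
$$|g(z^0)| \le C \, |\Pi(z^0)| \, \|g\|_{C^8(Z)} \ . $$
\end{lemma}

\begin{proof}
Let $e$ be a unit vector and $\ell(z) = \langle e,z \rangle$, and suppose that $g$ vanishes on $\ker \ell$. Then
$$\frac{g(z)}{\ell(z)} = \int_0^1 \partial_e g(z - v \ell(z) e) \ dv $$
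is smooth. Let $Z_r$ be the ball of radius $r$ around $z^0$. We have
$$\|g/\ell\|_{C^m(Z_r)} \le C(m,r) \, \|g\|_{C^{m+1}(Z_{3r})} \ . $$
Indeed, if $|\ell(z^0)| \ge 2r$, this follows from the Leibniz rule. Otherwise it follows from the integral formula, since $z - v\ell(z)e \in Z_{3r}$ for $z \in Z_r$ and $0 \le v \le 1$. By continuity, $g/\ell$ vanishes on every other hyperplane on which $g$ vanishes. So we can divide successively by the eight factors of $\Pi$.
\end{proof}

We now compare $\tau$ with its Gaussian analogue. Put $y := \sum_{j \ge 3} \sigma_j^2$, $\lambda_{ij} := t^2 a_i^2 \sigma_j^2$ and
\begin{equation}\label{eq4.1}
\tau^*(z) := t^4 \, \Pi(z) \, \exp \Big( -\frac{t^2} 2 \|a\|_2^2 \, y \Big) \prod_{i=1}^n \prod_{j=1}^2 (1+\lambda_{ij})^{-\frac 1 2} \prod_{i,j=1}^2 (1+\lambda_{ij})^{-1} \ .
\end{equation}

\begin{lemma}\label{lem4}
Fix $t \in \R$. Along any sequence of triples $(n,a,\sigma)$ as in Theorem \ref{th3} with $\|\sigma\|_\infty \to 0$, we have $\|\tau-\tau^*\|_{C^8(Z)} \to 0$.
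\end{lemma}

\begin{proof}
Note that $n \ge \|\sigma\|_\infty^{-2} \to \infty$. The norms $\|\tau\|_{C^9(Z)}$ are bounded by Proposition \ref{prop2}. The norms $\|\tau^*\|_{C^9(Z)}$ are bounded too, since for $i \ge 3$ the derivatives of $\ln(1+\lambda_{ij})$ are $O(a_i^2)$. By the Arzel\`a--Ascoli theorem, it suffices to prove that $\tau-\tau^* \to 0$ uniformly on $Z$. So choose an arbitrary point $z \in Z$ for each triple. \\

i) We first replace $V$. By D'Aristotile, Diaconis and Newman \cite{DDN}, $L_A$ converges in distribution to a standard Gaussian variable as $n \to \infty$, uniformly in $|A|=1$. By the Cram\'er--Wold device, a fixed number of variables $L_B$ with bounded $|B|$ are asymptotically jointly Gaussian. Given $U$, we apply this to $S$, $b_{11}$, $b_{12}$, $b_{21}$ and $b_{22}$. The moment bounds for $L_B$ and $|B|$ from Section 3 provide uniform integrability in $V$ and in $U$. Therefore, with an error $o(1)$, we may replace $\sqrt n \, V$ in the definition of $\tau$ by a matrix $G$ with independent standard Gaussian entries.

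For two different positions $(i,j)$ and $(i',j')$ we have
$$\E \big[ G_{ij} G_{i'j'} e^{it \langle A,G \rangle} \big] = -t^2 A_{ij} A_{i'j'} \, e^{-t^2|A|^2/2} \ . $$
With $A = (a_i \sigma_j u_{ij})$ we obtain
\begin{equation}\label{eq4.2}
\tau = -t^2 a_1 a_2 \sigma_1 \sigma_2 \ \E \big[ (u_{11}^2 u_{22}^2 - u_{12}^2 u_{21}^2) \, e^{-t^2 Q/2} \big] + o(1) \ .
\end{equation}

ii) Next we replace $U$. We have $\E u_{ij}^2=1$ and $\E u_{ij}^4 \le 3$, and the squares of the entries in one row are negatively correlated. Hence $\sum_{j \ge 3} \sigma_j^2 u_{ij}^2$ has mean $y$ and variance at most $3 \sum_{j \ge 3} \sigma_j^4 \to 0$.

We may construct the first two columns of $U$ by Gram--Schmidt orthonormalization of independent standard Gaussian vectors $(g_{i1})_{i=1}^n$ and $(g_{i2})_{i=1}^n$. Then $\E \sum_i (u_{ij}-g_{ij})^2 \le C$ for $j=1,2$, and by symmetry $\E (u_{ij}-g_{ij})^2 \le \frac C n$ for each $i$. Thus
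$$Q - \|a\|_2^2 \, y - \sum_{i=1}^n \sum_{j=1}^2 a_i^2 \sigma_j^2 g_{ij}^2 \to 0$$
in $L_1$. Since the $u_{ij}$ and $g_{ij}$ have bounded moments, we may make these substitutions in \eqref{eq4.2}.

For a standard Gaussian variable $g$ we have $\E e^{-\lambda g^2/2} = (1+\lambda)^{-\frac 1 2}$ and $\E g^2 e^{-\lambda g^2/2} = (1+\lambda)^{-\frac 3 2}$. So the expectation in \eqref{eq4.2} equals, up to $o(1)$,
$$\exp \Big( -\frac{t^2} 2 \|a\|_2^2 \, y \Big) \prod_{i=1}^n \prod_{j=1}^2 (1+\lambda_{ij})^{-\frac 1 2} \ \det \Big( \frac 1 {1+\lambda_{ij}} \Big)_{i,j=1}^2 \ . $$
Since $\lambda_{11}\lambda_{22} = \lambda_{12}\lambda_{21}$, this Cauchy determinant equals
$$-t^2 (a_1^2-a_2^2)(\sigma_1^2-\sigma_2^2) \prod_{i,j=1}^2 (1+\lambda_{ij})^{-1} \ . $$
Comparison with \eqref{eq4.1} gives $\tau = \tau^* + o(1)$.
\end{proof}

{\bf Proof of Theorem \ref{th3}} \\

By Lemma \ref{lem3} and Proposition \ref{prop2},
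\begin{equation}\label{eq4.3}
|\tau(z^0)| \le \frac{C M}{1+t^2} \ |\Pi(z^0)| \ .
\end{equation}
Since $M \le \sigma_*^{-10}$, this proves (a). It also proves (b) in the case $\Pi(z^0)=0$.

Suppose that (b) fails for every $\delta>0$. Then there is a sequence of counterexamples with $\|\sigma\|_\infty \to 0$ and $\Pi(z^0) \ne 0$. Fix $t$. The function $\tau-\tau^*$ vanishes on the zero set of $\Pi$, so Lemmas \ref{lem3} and \ref{lem4} give
$$\frac{\tau(z^0)-\tau^*(z^0)}{\Pi(z^0)} \to 0 \ . $$
At $z^0$ we have $\|a\|_2=1$, $y \to 1$ and $\sum_i (\lambda_{i1}+\lambda_{i2}) = t^2(\sigma_1^2+\sigma_2^2) \to 0$. Hence \eqref{eq4.1} shows that $\tau(z^0)/\Pi(z^0) \to t^4 e^{-t^2/2}$. Eventually $M=1$, and \eqref{eq4.3} provides an integrable majorant. By dominated convergence,
$$\frac 1 {\Pi(z^0)} \int_\R \tau(z^0) \ dt \to \int_\R t^4 e^{-t^2/2} \ dt = 3 \sqrt{2\pi} \in (7,8) \ . $$
This contradicts the choice of the sequence and proves (b). \hfill $\Box$

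\end{document}
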